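\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}
\newtheorem{con}[thr]{Conjecture}
\theoremstyle{remark}
\newtheorem{obs}[thr]{Observation}
\numberwithin{equation}{section}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A short proof of Shitov's theorem on spectra of sign patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \textit{sign pattern} is a square array of symbols $0,+,-$. It \textit{realizes} the characteristic polynomials of the real matrices with these signs, and a pattern of order $n$ is \textit{spectrally arbitrary} if it realizes all monic real polynomials of degree $n$. Shitov showed that this property can be lost on passing to a \textit{superpattern}, that is, on changing some zeros to signs. He also showed that it does not follow from allowing all refined inertias, and that $\diag(U,U)$ can have it when $U$ does not. We give a short proof of his theorem, for his own patterns. One division with remainder determines every polynomial realized by the basic $6\times6$ block, and the rest follows from three elementary facts about divisors. Filling one more entry of this block lowers the order of the counterexample on superpatterns from $16$ to $8$.
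\end{abstract}

\maketitle

\section{Conjectures}

Spectrally arbitrary patterns were introduced by Drew, Johnson, Olesky, and van den Driessche~\cite{DJOD}; see~\cite{COD} for a survey. The standard tool for finding them, the Nilpotent Jacobian method~\cite{BMOD,DJOD}, proves the property for a pattern and all its superpatterns at once. Such examples are consistent with the following statement.

\begin{con}\label{con}\emph{(\cite[Conjecture 16]{DJOD}.)}
Spectral arbitrariness passes from a minimal spectrally arbitrary sign pattern to each of its superpatterns.
\end{con}

Minimality refers to the superpattern order. Every spectrally arbitrary pattern lies above a minimal one, so Conjecture~\ref{con} fails as soon as the property is lost in a superpattern of any pattern that has it. Shitov~\cite[Theorem~11]{Sh} gave such an example, of order $16$.

His theorem settles two more questions, raised in~\cite{COD,DOD}. One is whether $\diag(U,U)$ can be spectrally arbitrary when $U$ is not. The other concerns the \textit{refined inertia} $(n_+,n_-,n_0,n_i)$ of a real matrix or polynomial. These numbers count the eigenvalues, or roots, in the open right half-plane, those in the open left half-plane, those equal to zero, and the conjugate pairs of nonzero imaginary ones. A pattern of order $n$ \textit{allows arbitrary refined inertias} if it attains every such quadruple with $n_++n_-+n_0+2n_i=n$. The question is whether a sign pattern of this kind must be spectrally arbitrary. For patterns without prescribed signs, negative answers appear in~\cite{DOD,EVV}.

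We reprove all three parts of Shitov's theorem. From~\cite{Sh} we take the patterns $T,T'$ and their normal form, the relation between the coefficients of $t^5$ and $t^3$, the plan of finding a realizable divisor by pigeonhole, and the doubling argument for $U$. The use of a $2\times2$ summand to repair a pattern that is not spectrally arbitrary goes back to~\cite{DeA}.

The main simplification is in realizing polynomials. In~\cite{Sh} this is done by listing explicit solutions of the six coefficient equations, separately for two families of sextics. We write the characteristic polynomial as $pq+r$ and read the matrix entries off a quotient and a remainder. This treats both families together, leaves no system to solve, and gives an exact criterion. In addition, the single polynomial $(t^4+1)^2$ replaces the case check for $\diag(T,D)$, and one list of eight numbers handles all refined inertias. After the proof we use the same identity to obtain smaller examples.

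\section{Counterexamples}

Let $D$ be any spectrally arbitrary pattern of order two. For positive $x_1,\ldots,x_9$ and $z\geqslant0$, put
$$X=\begin{pmatrix}
x_1&1&0&0&0&0\\
-x_4&-x_2&1&0&0&0\\
z&0&0&1&0&0\\
0&0&0&0&1&0\\
-x_6&-x_5&0&0&0&1\\
x_7&x_8&x_9&0&-x_3&0
\end{pmatrix}.$$
Shitov's pattern $T$ is the sign pattern of $X$ for $z=0$, and its superpattern $T'$ is the sign pattern of $X$ for $z>0$. Conjugation by a positive diagonal matrix brings any matrix with pattern $T$ or $T'$ to this form.

All polynomials to be realized, and all their divisors, are taken monic and real. Such a polynomial is a product of quadratics and at most one linear factor. We write $a_j$ for the coefficient of $t^j$ in a sextic, and we call the sextic \textit{balanced} if $a_3=ca_5$ for some $c>0$. In other words, $a_3$ and $a_5$ are both positive, both negative, or both zero. Even sextics are balanced, and the substitution $t\mapsto-t$ preserves balance.

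\begin{obs}\label{formula}
We have $\det(tI-X)=pq+r-z(t^3+x_3t)$, where
$$p=(t-x_1)(t+x_2)+x_4,\qquad q=t^4+x_3t^2-x_9,$$
$$r=(t-x_1)(x_5t-x_8)+x_6t-x_7.$$
\end{obs}

\begin{proof}
We use the usual recurrence for Hessenberg matrices. The first five coordinates of $(tI-X)v$ vanish for the vector $v$ given by
$$v_1=1,\quad v_2=t-x_1,\quad v_3=p,\quad v_4=tp-z,\quad v_5=tv_4,\quad v_6=tv_5+x_5v_2+x_6.$$
Replacing the first column of $tI-X$ by $(tI-X)v$ and expanding along it shows that the determinant is the sixth coordinate. This coordinate is
$$tv_6+x_3v_5-x_9p-x_8v_2-x_7=(t^2+x_3)v_5-x_9p+r,$$
and it remains to substitute $v_5=t^2p-zt$.
\end{proof}

\begin{obs}\label{criterion}
The pattern $T$ realizes exactly the balanced sextics, and $T'$ does not realize $t^6$.
\end{obs}

\begin{proof}
Since $q$ is even and $r$ is quadratic, Observation~\ref{formula} gives
\begin{equation}\label{relation}
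a_3=x_3a_5-z.
\end{equation}
Hence $T$ realizes only balanced sextics, and $T'$ cannot give $a_3=a_5=0$.

Conversely, let $f$ be balanced, and fix $x_3>0$ with $a_3=x_3a_5$. Divide $f$ by $q=t^4+x_3t^2-x_9$. The quotient is $P=t^2+a_5t+a_4-x_3$. The cubic term of the remainder is $(a_3-x_3a_5)t^3=0$, so the remainder is
$$R=r_2t^2+r_1t+r_0,\qquad\text{with }r_2=a_2-x_3(a_4-x_3)+x_9.$$
Fix $x_9>0$ large enough that $x_5=r_2$ is positive. To get $p=P$, take
$$x_2=x_1+a_5,\qquad x_4=P(x_1),$$
and fix $x_1>0$ large enough that both are positive. To get $r=R$, take
$$x_6=x_8+x_1x_5+r_1,\qquad x_7=x_1x_8-r_0,$$
and fix $x_8>0$ large enough that both are positive. With $z=0$ we obtain $\det(tI-X)=Pq+R=f$.
\end{proof}

The next three observations involve polynomials only.

\begin{obs}\label{divisor}
Every polynomial of degree at least $16$ has a balanced sextic divisor.
\end{obs}

\begin{proof}
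Split it into three real factors according to whether the real part of a root is negative, zero, or positive. One factor has degree at least six, so it has a sextic divisor $h$. In the first case $h(t)$ has positive coefficients, in the second case $h$ is even, and in the third case $h(-t)$ has positive coefficients.
\end{proof}

\begin{obs}\label{witness}
The polynomial $(t^4+1)^2$ has no balanced sextic divisor.
\end{obs}

\begin{proof}
Its sextic divisors are $(t^4+1)(t^2\pm\sqrt2\,t+1)$, and they have $a_3=0\neq a_5$.
\end{proof}

\begin{obs}\label{inertia}
Every refined inertia of order eight is attained by a polynomial with a balanced sextic divisor.
\end{obs}

\begin{proof}
By the symmetry $t\mapsto-t$, we may assume that $k=n_--n_+\geqslant0$. For $\varepsilon>0$, the list of roots
$$\underbrace{-1,\ldots,-1}_{k},\quad
\underbrace{0,\ldots,0}_{n_0},\quad
\underbrace{\varepsilon,-\varepsilon,\ldots,\varepsilon,-\varepsilon}_{n_+\text{ pairs}},\quad
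\underbrace{i\varepsilon,-i\varepsilon,\ldots,i\varepsilon,-i\varepsilon}_{n_i\text{ pairs}}$$
has the required refined inertia. As $k+n_0$ is even, neither the first six nor the last six roots split a pair. If $k\leqslant2$, the last six give an even sextic. If $k\geqslant3$, the first six give a sextic that tends to $t^{6-j}(t+1)^j$ as $\varepsilon\to0$, where $j=\min(k,6)$. The limit has $a_5=j>0$ and $a_3=\binom j3>0$, so the sextic is balanced for small $\varepsilon$.
\end{proof}

\begin{thr}[Shitov]\label{main}
The following statements hold.

\noindent (1) The pattern $S=\diag(T,D,D,D,D,D)$ is spectrally arbitrary, whereas its superpattern $S'=\diag(T',D,D,D,D,D)$ is not.

\noindent (2) The pattern $\diag(T,D)$ allows arbitrary refined inertias without being spectrally arbitrary.

\noindent (3) Some sign pattern $U$ is not spectrally arbitrary although $\diag(U,U)$ is.
\end{thr}

\begin{proof}
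By Observation~\ref{criterion}, a direct sum of $m$ copies of $T$ and $d$ copies of $D$ realizes exactly those polynomials of degree $6m+2d$ that are divisible by a product of $m$ balanced sextics. For $m=d=1$, Observations~\ref{witness} and~\ref{inertia} now give~(2).

If $d\geqslant5$, we can apply Observation~\ref{divisor} $m$ times in succession, so the sum is spectrally arbitrary. This covers $S$. The pattern $S'$ does not realize $t^{16}$, because $T'$ does not realize $t^6$. This gives~(1).

Finally, let $W_j$ be the direct sum of $2^j$ copies of $\diag(T,D)$. We have just seen that $W_3$ is spectrally arbitrary and $W_0$ is not. Take the least $j$ for which $W_j$ is spectrally arbitrary. Then $U=W_{j-1}$ gives~(3).
\end{proof}

This completes the proof of Shitov's theorem. We close with a supplement: if one is free to change the pattern, the first two phenomena occur in smaller orders, and Observations~\ref{divisor}--\ref{inertia} are not needed for them. Let $Y$ and $Y'$ be obtained from $T$ and $T'$ by putting $+$ in position $(4,3)$. The obstruction for $Y$ below is the one used in~\cite[Section~4]{EVV} for path patterns without prescribed signs.

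\begin{thr}\label{small}
The $8\times8$ pattern $\diag(Y,D)$ is spectrally arbitrary, whereas its superpattern $\diag(Y',D)$ is not. The irreducible $6\times6$ pattern $Y$ allows arbitrary refined inertias without being spectrally arbitrary.
\end{thr}

\begin{proof}
Put $w>0$ in position $(4,3)$ of $X$. In the proof of Observation~\ref{formula} we now have $v_5=tv_4-wp$, so the identity holds with
$$q=t^4+ct^2-e,\qquad c=x_3-w,\qquad e=x_9+wx_3.$$
Thus~\eqref{relation} becomes $a_3=ca_5-z$, and $Y'$ does not realize $t^6$. Here $c$ can be any real number, and once $x_3$ and $w$ are fixed, $e$ can be arbitrarily large. The proof of Observation~\ref{criterion}, with $c,e$ in place of $x_3,x_9$, shows that $Y$ realizes exactly the sextics with $a_5\neq0$ or $a_5=a_3=0$.

Write a polynomial of degree eight as a product of four quadratics $t^2+s_jt+b_j$. If some three of the $s_j$ have nonzero sum, then $Y$ realizes the product of the corresponding quadratics. Otherwise all $s_j$ vanish, and $Y$ realizes the product of any three. In both cases $D$ realizes the fourth, so $\diag(Y,D)$ is spectrally arbitrary. Its superpattern $\diag(Y',D)$ does not realize $t^8$.

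The pattern $Y$ is irreducible because its digraph contains the cycle $1\to2\to\cdots\to6\to1$, and it does not realize $t^6+t^3$. A refined inertia of order six with $n_++n_->0$ is attained by roots with nonzero sum, and one with $n_+=n_-=0$ is attained by an even sextic. In both cases $Y$ realizes the polynomial.
\end{proof}

\end{document}
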